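\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{tikz}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\outd}{out}
\DeclareMathOperator{\ind}{in}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\title{Hilbert polynomials of non-negatively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Balls in a graph of bounded degree and non-negative Ollivier-Ricci
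  curvature are known to grow at most polynomially. We prove that their
  volume is \emph{equal} to a polynomial in the radius, for all large
  radii, provided that the edges of zero curvature have non-negative
  sectional curvature. This proviso holds for all non-negatively curved
  bipartite graphs, all triangle-free bone idle graphs and all Ricci
  flat graphs in the sense of Chung and Yau, and it cannot be dropped.
  No symmetry is assumed. It follows that these graphs have an integer
  dimension, and that almost all of a large sphere is described by
  finitely many horofunctions.
\end{abstract}

\section{Introduction and statement of results}

A basic question about any notion of Ricci curvature is what flat and
non-negatively curved spaces look like in the large. For Ollivier's
curvature of graphs \cite{Oll} and its modification by Lin, Lu and Yau
\cite{LLY11}, this question has been approached in two ways.

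The first is classification. Bourne, Cushing, Liu, M\"unch and
Peyerimhoff \cite{BCLMP} call a graph \emph{bone idle} if its curvature
vanishes on every edge and for every idleness. They show that in girth
at least $5$ the only examples are the infinite path and the cycles of
length at least $6$, and they ask for a classification in general. Hehl
\cite{Hehl} settled the $3$- and $4$-regular cases. Already in girth $4$
one cannot hope for a short list; see Section \ref{QSection}.

The second is volume comparison. Bai, Cheng and Hua \cite{BCH} and Ding,
Liu and Zhou \cite{DLZ} recently proved that non-negatively curved
graphs of bounded degree have polynomial growth. Both papers report a
further proof by Brena, Hutchcroft and M\"unch. For bipartite graphs of
maximal degree $D$, the bound in \cite{BCH} has the sharp exponent
$\lfloor D/2\rfloor$. In the vertex-transitive case the graph is even
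quasi-isometric to some $\mathbb{Z}^k$, by \cite{BB,BHM}. Without
symmetry these results are upper bounds, and they do not say which
growth functions occur. Riemannian geometry suggests that there should
be few restrictions, since convex surfaces of revolution realise every
growth exponent between $1$ and $2$.

We will see that graphs are far more rigid. Under a local curvature
condition the growth function is eventually a polynomial, like the
Hilbert function of a standard graded algebra. Exact results of this kind
are known in the presence of a group. Khovanskii \cite{Kh} proved eventual
polynomiality for abelian Cayley graphs, Benson \cite{Ben} proved that
virtually abelian groups have rational growth series, and periodic
graphs have quasi-polynomial growth by \cite{NSMN}. In our theorem
curvature takes the place of the group.

All graphs $G=(V,E)$ below are simple, connected and locally finite, and
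have at least one edge. We write $d_x$ for the degree of $x$ and $d$ for
the combinatorial distance. The \emph{volume} of $X\subset V$ is
$\vol(X)=\sum_{x\in X}d_x$. For a finite non-empty set $A\subset V$ we put
$$B_r(A)=\{x: d(x,A)\le r\},\qquad S_r(A)=\{x: d(x,A)=r\}.$$
Let $\mu_x^p$ be the probability measure which gives mass $p$ to $x$ and
mass $\frac{1-p}{d_x}$ to each neighbour of $x$. The curvatures of an
edge $x\sim y$ are
$$\kappa_p(x,y)=1-W_1(\mu_x^p,\mu_y^p),\qquad
\kappa(x,y)=\lim_{p\to1}\frac{\kappa_p(x,y)}{1-p}.$$
Thus $\kappa_p(x,y)\ge0$ means that $\mu_x^p$ can be moved to $\mu_y^p$
by at most one step on average. Following Ollivier
\cite[Problem P]{OllSurvey}, we say that the edge has \emph{non-negative
sectional curvature} if, for some $p\in[0,1)$, this can be done without
moving any mass by more than one step.

\medskip
\noindent{\bf Examples:}\quad Glue $m\ge3$ quadrants of $\mathbb{Z}^2$
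cyclically around a vertex $o$. Away from $o$ all edges have non-negative
sectional curvature, and
$$\vol(B_r(o))=m+2mr(r+1).$$
Next consider the following chain of squares, which is bone idle.
\begin{center}
\begin{tikzpicture}[x=0.9cm,y=0.6cm]
\foreach \i in {0,2,4,6}{
  \draw (\i,0)--(\i+1,1)--(\i+2,0)--(\i+1,-1)--cycle;
  \fill (\i,0) circle (2pt);
  \fill (\i+1,1) circle (2pt);
  \fill (\i+1,-1) circle (2pt);
}
\fill (8,0) circle (2pt);
\node at (4,-0.6) {$o$};
\node at (-0.7,0) {$\cdots$};
\node at (8.7,0) {$\cdots$};
\end{tikzpicture}
\end{center}
The spheres of radius $1,2,3,\dots$ around $o$ contain $4,2,4,\dots$
vertices, but they all have volume $8$. So in an irregular graph the
quantity to look at is the volume, and not the number of vertices.

\medskip
Our main result says that this behaviour is general.

\begin{theorem}\label{main}
Let $G=(V,E)$ be a graph with degrees at most $D$. Suppose that every
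edge, with finitely many exceptions, has $\kappa>0$ or has non-negative
sectional curvature. Then for every finite non-empty $A\subset V$ there
is a polynomial $H_A$ with rational coefficients such that
$$\vol(B_r(A))=H_A(r)\qquad\text{for all sufficiently large integers } r.$$
Its leading term is $\frac{e}{k!}r^k$, where the integers $e\ge1$ and
$0\le k\le D/2$ do not depend on $A$.
\end{theorem}

We call $k$ the \emph{dimension} and $e$ the \emph{multiplicity} of $G$.
In particular, such a graph cannot grow like $r^{3/2}$ or like
$r^2\log r$, and its growth series is a rational function with no pole
other than $1$. We prove polynomiality for every subset of $V$ which is
star-shaped with respect to $A$ (Theorem \ref{poly}), and we identify $k$
as an analogue of the Krull dimension (Theorem \ref{krull}).

In a non-negatively curved graph the hypothesis only concerns the edges
with $\kappa=0$, and it often holds automatically.

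\begin{corollary}\label{classes}
The conclusion of Theorem \ref{main} holds for the following graphs with
degrees at most $D$:
\begin{enumerate}[(i)]
\item graphs with $\kappa\ge0$ in which no edge with $\kappa=0$ lies on
a cycle of length $3$ or $5$, in particular all bipartite graphs with
$\kappa\ge0$;
\item triangle-free graphs with $\kappa_0\ge0$, in particular all
triangle-free bone idle graphs;
\item Ricci flat graphs in the sense of Chung and Yau \cite{CY}.
\end{enumerate}
\end{corollary}

\begin{rem}
Theorem \ref{main} is false under the assumption $\kappa\ge0$ alone; see
Example \ref{triangles}. We do not know whether the growth exponent is
still an integer in that generality. Moreover, unlike the bounds in
\cite{BCH,DLZ}, the theorem is not uniform in $G$. The cylinders
$\mathbb{Z}\times C_m$ show that the radius from which it holds cannot
be bounded in terms of $D$.
\end{rem}

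In Euclidean space the functions $d(\cdot,y)-d(o,y)$, with $y$ on a large
sphere around $o$, spread out over a continuum of limits. For our graphs
they concentrate on finitely many.

\begin{corollary}\label{horo}
Let $G$ be an infinite graph as in Theorem \ref{main}, let $o\in V$ and
put $S_r=S_r(o)$. There are positive integers with $e_1+\dots+e_N=e$,
disjoint sets $X_1,\dots,X_N\subset V$ and functions
$\beta_1,\dots,\beta_N:V\to\mathbb{Z}$ such that, for every $i$ and every
fixed $x\in V$,
$$\frac{\vol(X_i\cap S_r)}{\vol(S_r)}=\frac{e_i}{e}+O\Big(\frac1r\Big),\qquad
\frac{\vol\{y\in X_i\cap S_r: d(x,y)-r\ne\beta_i(x)\}}{\vol(S_r)}=O\Big(\frac1r\Big).$$
\end{corollary}

Hence the normalised volume measures of the spheres converge, in the
horofunction compactification, to a measure with at most $e$ atoms and
rational weights.

The proof of Theorem \ref{main} has two steps. We first show that the
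star-shaped sets satisfy the descending chain condition. We then count
the edges between consecutive spheres in two ways. This gives a linear
recurrence for the growth function of a star-shaped set in terms of
smaller ones, and the theorem follows by Noetherian induction. The scheme
is modelled on commutative algebra. The first step plays the role that
Dickson's lemma has in the proof of Khovanskii's theorem by Nathanson and
Ruzsa \cite{NR}.

Section \ref{DefSection} contains the background on curvature and deduces
Corollary \ref{classes} from Theorem \ref{main}. The chain condition is
proved in Section \ref{OrderSection}. We construct the polynomial in
Section \ref{PolySection} and determine its degree in Section
\ref{DegSection}. Corollary \ref{horo} is proved in Section
\ref{HoroSection}, and Section \ref{QSection} is devoted to examples and
open questions.

\section{Definitions and notation}\label{DefSection}

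We denote the set of neighbours of $x$ by $N(x)$.

\begin{definition}
A \emph{transport plan} from a finitely supported probability measure
$\mu$ on $V$ to another such measure $\nu$ is a probability measure $\pi$
on $V\times V$ with marginals $\mu$ and $\nu$. The \emph{Wasserstein
distance} $W_1(\mu,\nu)$ is the minimum of $\sum_{v,w}d(v,w)\pi(v,w)$ over
all such plans.
\end{definition}

The function $p\mapsto\kappa_p(x,y)$ is concave and vanishes at $p=1$; see
\cite{LLY11,BCLMP}. Consequently $\kappa_p\le(1-p)\kappa$. An edge is
\emph{bone idle} if $\kappa_p=0$ for all $p\in[0,1]$.

\begin{definition}
An edge $x\sim y$ has \emph{non-negative sectional curvature} if there
are $p\in[0,1)$ and a transport plan $\pi$ from $\mu_x^p$ to $\mu_y^p$
such that $d(v,w)\le1$ whenever $\pi(v,w)>0$. The edge is
\emph{admissible} if it has non-negative sectional curvature or if
$\kappa(x,y)>0$.
\end{definition}

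Admissible edges have $\kappa\ge0$. We use the normalised Laplacian
$$\Delta f(x)=\frac1{d_x}\sum_{z\sim x}\big(f(z)-f(x)\big).$$
The next lemma is the easy half of the description of $\kappa$ by M\"unch
and Wojciechowski \cite{MW}.

\begin{lemma}\label{laplace}
Let $x\sim y$ and let $f:V\to\mathbb{R}$ be $1$-Lipschitz with
$f(y)-f(x)=1$. Then
$$\kappa(x,y)\le\Delta f(x)-\Delta f(y).$$
\end{lemma}

\begin{proof}
Every transport plan $\pi$ from $\mu_x^p$ to $\mu_y^p$ has cost at least
$$\sum_{v,w}\big(f(w)-f(v)\big)\pi(v,w)=1+(1-p)\big(\Delta f(y)-\Delta f(x)\big).$$
Hence $\kappa_p(x,y)\le(1-p)(\Delta f(x)-\Delta f(y))$. Divide by $1-p$
and let $p\to1$.
\end{proof}

Recall from \cite{CY} that a $q$-regular graph is \emph{Ricci flat in the
sense of Chung and Yau} if for every vertex $x$ there are maps
$\eta_1,\dots,\eta_q:B_1(x)\to V$ with two properties. For each
$u\in B_1(x)$ the vertices $\eta_1u,\dots,\eta_qu$ are the neighbours of
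$u$, and for each $i$ we have
$\{\eta_j\eta_ix:1\le j\le q\}=\{\eta_i\eta_jx:1\le j\le q\}$.

\begin{lemma}\label{criteria}
Let $x\sim y$. In each of the following cases there is a transport plan
from $\mu_x^0$ to $\mu_y^0$ which is supported on pairs of adjacent
vertices:
\begin{enumerate}[(i)]
\item $\kappa(x,y)\ge0$ and the edge lies on no cycle of length $3$ or $5$;
\item $\kappa_0(x,y)\ge0$ and the edge lies on no triangle;
\item $G$ is Ricci flat in the sense of Chung and Yau.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S\subset N(y)$ be non-empty, and let $T$ be the set of vertices
in $N(x)$ which have a neighbour in $S$. By the weighted form of Hall's
theorem it is enough to show that $|S|/d_y\le|T|/d_x$. If $x\in S$ then
$T=N(x)$, so assume that $x\notin S$.

Put $f=2-d(\cdot,S)$. Since $N(x)\cap N(y)=\emptyset$, we have $f(x)=0$
and $f=1$ on $T$. Note that $y\in T$. Let $v\in N(x)\setminus T$, and
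suppose that there is a path $v\sim z\sim s$ with $s\in S$. Then
$z\notin\{x,y\}$, again because $N(x)\cap N(y)=\emptyset$, and so
$x,v,z,s,y$ is a $5$-cycle. This is excluded, and therefore $f(v)=-1$.
Moreover $f=2$ on $S$ and $f\ge0$ on $N(y)$. Lemma \ref{laplace} now gives
$$\frac{2|S|}{d_y}-1\le\Delta f(y)\le\Delta f(x)=\frac{2|T|}{d_x}-1.$$

(ii) The supports of $\mu_x^0$ and $\mu_y^0$ are disjoint, so all mass
moves by at least one step. An optimal plan has cost at most $1$, and so
it moves all mass by exactly one step.

(iii) If $y=\eta_ix$, then $\eta_i$ maps $N(x)$ bijectively onto $N(y)$,
and it sends each vertex to one of its neighbours.
\end{proof}

Thus all edges of the graphs in Corollary \ref{classes} are admissible,
and the corollary follows from Theorem \ref{main}.

\section{Properties of the geodesic order}\label{OrderSection}

From here until the end of Section \ref{HoroSection}, $G$ and $A$ are as
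in Theorem \ref{main}. We write $\rho=d(\cdot,A)$, $B_r=B_r(A)$ and
$S_r=S_r(A)$. Fix an integer $R\ge1$ such that every edge with both ends
in
$$V_R=\{x\in V:\rho(x)\ge R\}$$
is admissible.

\begin{definition}
We write $x\to y$, and call $y$ a \emph{successor} of $x$, if $x\sim y$
and $\rho(y)=\rho(x)+1$. The \emph{geodesic order} $\preceq$ is the
reflexive and transitive closure of $\to$. We put
$$\up x=\{y:x\preceq y\},\qquad\down x=\{y:y\preceq x\}.$$
A set $P\subset V$ is a \emph{lower set} if $\down x\subset P$ for all
$x\in P$.
\end{definition}

So $x\preceq y$ means that $x$ lies on a shortest path from $A$ to $y$,
and the lower sets are the sets which are star-shaped with respect to
$A$. Unions and intersections of lower sets are lower sets, and if $P$ is
a lower set then so is $P\setminus\up x$. For a lower set $P$ and
$x\in V$ define
$$\outd_P(x)=\frac{|\{w\in P:x\to w\}|}{d_x},\qquad
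\ind(x)=\frac{|\{v\in V:v\to x\}|}{d_x},$$
and put
$$\lambda=D^2\Delta\rho,\qquad\Phi_P=\lambda+\outd_P,\qquad\Psi=\lambda-\ind.$$
As the degrees are bounded, each of these functions takes finitely many
values, all of them rational.

The following monotonicity is the only way in which curvature enters the
proof. For bipartite graphs, a similar inequality for the number of
children in a geodesic spanning tree appears in
\cite[Proposition 4.2]{BCH}.

\begin{lemma}\label{monotone}
For every lower set $P$, the functions $\lambda$, $\Phi_P$ and $\Psi$ are
non-increasing on $(V_R,\preceq)$.
\end{lemma}

\begin{proof}
Let $x\in V_R$ and $x\to y$. By Lemma \ref{laplace},
$$\Delta\rho(x)-\Delta\rho(y)\ge\kappa(x,y)\ge0.$$
The left hand side is an integer multiple of $\frac1{d_xd_y}$. If it is
positive then $\lambda(y)\le\lambda(x)-1$, and all three claims follow
because $\outd_P$ and $\ind$ take values in $[0,1]$.

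Otherwise $\lambda(y)=\lambda(x)$ and $\kappa(x,y)=0$. The edge then has
non-negative sectional curvature. Let $p<1$ and $\pi$ be as in the
definition, and suppose that $\pi(v,w)>0$, so that each of $d(x,v)$,
$d(v,w)$ and $d(w,y)$ is at most $1$.

If $y\to w$ and $w\in P$, then $\rho(w)=\rho(x)+2$. This forces
$x\to v\to w$, and hence $v\in P$. So all mass arriving at the successors
of $y$ in $P$ comes from successors of $x$ in $P$, and we obtain
$(1-p)\outd_P(y)\le(1-p)\outd_P(x)$.

Similarly, if $v\to x$ then $\rho(v)=\rho(y)-2$, which forces $w\to y$.
Hence $(1-p)\ind(x)\le(1-p)\ind(y)$.
\end{proof}

We will need an a priori bound on the growth. Its proof is the splitting
argument of \cite[Proposition 3.1]{DLZ}, applied to the function $\Phi_P$.

\begin{lemma}\label{binomial}
Let $P$ be a lower set, let $x\in P\cap V_R$, and suppose that
$\lambda\ge\lambda_0$ on $P\cap\up x$. Let $m\ge0$ be an integer with
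$\Phi_P(x)-\lambda_0<\frac{m+1}{D}$. Then, for all $n\ge0$,
$$|P\cap\up x\cap B_{\rho(x)+n}|\le\binom{n+m}{m}.$$
In particular, $\vol(B_r)$ is bounded above by a polynomial in $r$.
\end{lemma}

\begin{proof}
We use induction on $n+m$. If $n=0$, or if $x$ has no successor in $P$,
the left hand side equals $1$. Otherwise choose $w\in P$ with $x\to w$.
Then $\Phi_P(x)-\lambda_0\ge\outd_P(x)\ge\frac1D$, and so $m\ge1$.

Since $\Phi_P(w)\le\Phi_P(x)$, at most $\binom{n-1+m}{m}$ of the vertices
to be counted lie in $\up w$. The others lie in the lower set
$P'=P\setminus\up w$, which contains $x$ and satisfies
$\Phi_{P'}(x)\le\Phi_P(x)-\frac1D$. So there are at most
$\binom{n+m-1}{m-1}$ of them, and Pascal's rule completes the induction.

For the last claim take $P=V$, $\lambda_0=-D^2$ and $m=D(2D^2+1)$, and
note that $V_R$ is the union of the finitely many sets $\up x$ with
$x\in S_R$.
\end{proof}

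We can now prove the chain condition.

\begin{theorem}\label{wqo}
Every infinite sequence $y_1,y_2,\dots$ in $V$ contains two terms with
$y_i\preceq y_j$ and $i<j$. Consequently, every non-empty family of lower
sets has a member which is minimal under inclusion.
\end{theorem}

\begin{proof}
We may assume that the $y_i$ are distinct, so that $\rho(y_i)\to\infty$.
Since $V$ is countable, we may pass to a subsequence along which, for
each $v\in V$, the statement $v\preceq y_i$ is either true for all large
$i$ or false for all large $i$. Let $Q$ be the set of those $v$ for which
it is eventually true. Then $Q$ is a lower set. It meets $S_R$, because
$S_R$ is finite and meets $\down y_i$ for all large $i$.

Let $x$ minimise $\Phi_Q$ on $Q\cap V_R$. Fix $i$ so large that
$x\preceq y_i$ and $N(x)\cap\down y_i\subset Q$. Then the lower set
$P=Q\cup\down y_i$ satisfies $\Phi_P(x)=\Phi_Q(x)$. Choose a path
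$$x=x_0\to x_1\to\dots\to x_s=y_i.$$
Suppose that $x_t\in Q$ for some $t<s$. By Lemma \ref{monotone} and the
choice of $x$,
$$\Phi_P(x_t)\le\Phi_P(x)=\Phi_Q(x)\le\Phi_Q(x_t).$$
Thus $\outd_P(x_t)\le\outd_Q(x_t)$. As $Q\subset P$, every successor of
$x_t$ in $P$ lies in $Q$, and in particular $x_{t+1}\in Q$. By induction
$y_i\in Q$, which means that $y_i\preceq y_j$ for all large $j$.

If a non-empty family of lower sets had no minimal member, there would be
a chain $P_1\supsetneq P_2\supsetneq\cdots$ of lower sets. Choose
$y_i\in P_i\setminus P_{i+1}$, and then $i<j$ with $y_i\preceq y_j$. We
get $y_i\in P_j\subset P_{i+1}$, a contradiction.
\end{proof}

\section{Existence of the polynomial}\label{PolySection}

For $X\subset V$ put
$$h_X(n)=\vol(X\cap S_n).$$
An infinite lower set meets every sphere $S_n$.

\begin{definition}
An \emph{ideal} is a non-empty lower set $P$ in which any two vertices
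have a common upper bound.
\end{definition}

If two vertices $x,y$ of a lower set $P$ have no common upper bound in
$P$, then
\begin{equation}\label{eq:reducible}
P=(P\setminus\up x)\cup(P\setminus\up y)
\end{equation}
is a union of two smaller lower sets.

Now let $P$ be an infinite ideal. Its \emph{core} $P^\circ$ is the set of
vertices of $P\cap V_R$ at which all three functions $\lambda$, $\Phi_P$
and $\Psi$ attain their minima over $P\cap V_R$. By Lemma \ref{monotone},
a common upper bound of three minimisers lies in the core, so the core is
non-empty. By the same lemma, $P\cap\up x\subset P^\circ$ for all
$x\in P^\circ$. The functions $\outd_P=\Phi_P-\lambda$ and
$\ind=\lambda-\Psi$ are constant on $P^\circ$. We denote their values
there by $a(P)$ and $b(P)$, respectively. Every vertex of an infinite
ideal has a successor in the ideal, and therefore
\begin{equation}\label{eq:ab}
a(P)>0,\qquad b(P)>0,\qquad a(P)+b(P)\le1.
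\end{equation}

\begin{lemma}\label{recurrence}
Let $P$ be an infinite ideal. For all $n\ge R$ we have
\begin{equation}\label{eq:rec}
b(P)\,h_P(n+1)-a(P)\,h_P(n)=q(n),
\end{equation}
where $q$ is a fixed finite linear combination, with rational
coefficients, of functions $n\mapsto h_L(n)$ and $n\mapsto h_L(n+1)$ for
lower sets $L\subsetneq P$.
\end{lemma}

\begin{proof}
Let $g$ be one of $\lambda,\Phi_P,\Psi$, and let $t_0<\dots<t_s$ be its
values on $P\cap V_R$. By Lemma \ref{monotone},
$$L_j=\{x\in P:\rho(x)<R\text{ or }g(x)\ge t_j\}$$
is a lower set, and $L_j\ne P$ for $1\le j\le s$. For $n\ge R$ we have
\begin{equation}\label{eq:layer}
\sum_{x\in P\cap S_n}d_x\,g(x)=t_0\,h_P(n)+\sum_{j=1}^s(t_j-t_{j-1})\,h_{L_j}(n),
\end{equation}
and $t_0$ is the value of $g$ on the core.

Now count the edges between $P\cap S_n$ and $P\cap S_{n+1}$ from both
ends. Since $P$ is a lower set, this gives
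$$\sum_{x\in P\cap S_n}d_x\outd_P(x)=\sum_{y\in P\cap S_{n+1}}d_y\ind(y).$$
Substitute $\outd_P=\Phi_P-\lambda$ and $\ind=\lambda-\Psi$, and apply
\eqref{eq:layer} to each of the four sums. The coefficient of $h_P(n)$ on
the left is $a(P)$, the coefficient of $h_P(n+1)$ on the right is $b(P)$,
and all other terms come from smaller lower sets.
\end{proof}

\begin{theorem}\label{poly}
For every lower set $P$, the function $h_P(n)$ agrees with a polynomial
in $\mathbb{Q}[n]$ for all large $n$. Hence the same is true of
$\vol(P\cap B_n)$.
\end{theorem}

\begin{proof}
Suppose not. By Theorem \ref{wqo} there is a minimal counterexample $P$,
which must be infinite. If $P$ is not an ideal, then by
\eqref{eq:reducible} we can write $P=L\cup L'$ with lower sets
$L,L'\subsetneq P$. Then $h_P=h_L+h_{L'}-h_{L\cap L'}$ is eventually a
polynomial, a contradiction.

So $P$ is an ideal, and \eqref{eq:rec} holds. By minimality, $q$ agrees
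with a polynomial in $\mathbb{Q}[n]$ for large $n$. Write $a=a(P)$ and
$b=b(P)$. If $a=b$, then $h_P(n+1)-h_P(n)$ is eventually a rational
polynomial, and hence so is $h_P$.

Let $a\ne b$. The linear map $u(n)\mapsto b\,u(n+1)-a\,u(n)$ preserves
degrees, so it is a bijection of $\mathbb{Q}[n]$. Therefore there are
$u\in\mathbb{Q}[n]$ and $C\in\mathbb{R}$ such that
$$h_P(n)=u(n)+C\Big(\frac ab\Big)^n\qquad\text{for all large }n.$$
If $a>b$, then $C=0$ by Lemma \ref{binomial}. If $a<b$, then $h_P(n)-u(n)$
tends to $0$. These are rational numbers with bounded denominators, so
they vanish for large $n$. In every case $h_P$ is eventually a
polynomial, contrary to the choice of $P$.
\end{proof}

\section{Degree of the polynomial}\label{DegSection}

For an infinite lower set $P$, let $\dim P\ge1$ be the degree of the
polynomial which eventually agrees with $\vol(P\cap B_n)$. Then $h_P$ is
eventually a polynomial of degree $\dim P-1$. For finite $P$, including
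$P=\emptyset$, we put $\dim P=0$. If $\dim P\le j$, we write
$$e^{(j)}(P)=\lim_{n\to\infty}\frac{j!\,\vol(P\cap B_n)}{n^j}.$$
This is a non-negative integer, being the eventual value of the $j$-th
difference of an integer sequence.

\begin{definition}
An ideal $P$ is \emph{balanced} if it is infinite and $a(P)=b(P)$.
\end{definition}

For example, if $G=\mathbb{Z}^k$ and $A=\{0\}$, the orthants
$\mathbb{N}_0^j\times\{0\}^{k-j}$ with $1\le j\le k$ are balanced ideals
with $a=b=\frac{j}{2k}$. The next lemma shows that the dimension goes up
exactly at the balanced ideals.

\begin{lemma}\label{jump}
Let $P$ be an infinite lower set, and let $M$ be the largest dimension of
a lower set $L\subsetneq P$. Then $\dim P=M+1$ if $P$ is a balanced
ideal, and $\dim P=M$ otherwise.
\end{lemma}

\begin{proof}
Clearly $\dim P\ge M$. If $P$ is not an ideal, then $\dim P=M$ by
\eqref{eq:reducible}. So let $P$ be an ideal. The function $q$ in
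\eqref{eq:rec} is eventually a polynomial of degree at most $M-1$, and it
eventually vanishes if $M=0$. Comparing degrees in \eqref{eq:rec} gives
$\dim P\le M$ if $a(P)\ne b(P)$, and $\dim P\le M+1$ if $a(P)=b(P)$.

It remains to show that $\dim P\ge M+1$ when $a(P)=b(P)=a$. This is clear
if $M=0$, so let $M\ge1$. Choose a lower set $L_0\subsetneq P$ of dimension
$M$, and put
$$L=L_0\cup(P\setminus P^\circ),\qquad U=P\setminus L.$$
Then $L$ is a lower set. A common upper bound of a vertex of
$P\setminus L_0$ and a vertex of $P^\circ$ lies in $U$. Hence $L\ne P$ and
$\dim L=M$. Let $E(n)$ be the number of edges between $L\cap S_n$ and
$U\cap S_{n+1}$. We have $U\subset P^\circ$, and every successor in $P$ of
a vertex of $U$ lies in $U$. Counting the edges which arrive at
$U\cap S_{n+1}$ from $S_n$, we therefore get
\begin{equation}\label{eq:flux}
a\,h_U(n+1)=a\,h_U(n)+E(n).
\end{equation}

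We claim that $E(n)\ge cn^{M-1}$ for some $c>0$ and all large $n$. By
Theorem \ref{wqo} there is a minimal lower set $K\subset L$ with
$e^{(M)}(K)=e^{(M)}(L)$. In particular $K$ is infinite and
$h_{L\setminus K}(n)=o(n^{M-1})$. Let $x$ minimise $\Phi_P+\Phi_K$ on
$K\cap V_R$, and put $X=K\cap\up x$. By minimality of $K$ we have
$e^{(M)}(K\setminus\up x)<e^{(M)}(K)$. Hence there is $c'>0$ with
$$|X\cap S_n|\ge c'n^{M-1}\qquad\text{for all large }n.$$
By Lemma \ref{monotone} and the choice of $x$, both $\Phi_P$ and $\Phi_K$
are constant on $X$. So $\outd_P-\outd_K$ is constant on $X$. If this
constant were $0$, every successor in $P$ of a vertex of $X$ would lie in
$X$, and we would have $P\cap\up x\subset K$. Every vertex of the ideal $P$
lies below some vertex of $P\cap\up x$, so this would give $P\subset K$,
which is false.

Thus every vertex of $X\cap S_n$ has a successor in $P\setminus K$. At most
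$h_{L\setminus K}(n+1)$ of the corresponding edges end in $L\setminus K$,
and the others end in $U$. This proves the claim.

Summing \eqref{eq:flux} shows that $h_P(n)\ge h_U(n)\ge c''n^M$ for some
$c''>0$ and all large $n$. Therefore $\dim P\ge M+1$.
\end{proof}

\begin{theorem}\label{krull}
For every lower set $P$, the number $\dim P$ is the largest $j\ge0$ for
which there is a chain of balanced ideals
$$Q_1\subsetneq Q_2\subsetneq\dots\subsetneq Q_j\subset P.$$
Furthermore, $\dim P\le D/2$.
\end{theorem}

\begin{proof}
In such a chain $\dim Q_i\ge i$ by Lemma \ref{jump}, and so $j\le\dim P$.
Conversely, let $j=\dim P\ge1$, and let $Q$ be a minimal lower subset of
$P$ of dimension $j$. By Lemma \ref{jump}, $Q$ is a balanced ideal and
properly contains a lower set of dimension $j-1$. Induction on $j$ gives
the required chain.

For the last claim, keep this $Q$ and choose $x\in Q^\circ$. By
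\eqref{eq:ab} we have $\outd_Q(x)\le\frac12$, and $\lambda$ is constant on
$Q\cap\up x$. So Lemma \ref{binomial} applies with $\lambda_0=\lambda(x)$
and $m=\lfloor D/2\rfloor$, and it gives
$\vol(Q\cap\up x\cap B_n)=O(n^m)$. On the other hand
$\dim(Q\setminus\up x)<j$, by minimality of $Q$. It follows that $j\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorems \ref{poly} and \ref{krull} to $P=V$, and put $k=\dim V$ and
$e=e^{(k)}(V)$. If $A'$ is another finite non-empty set, there is an
integer $s$ with $B_{r-s}(A)\subset B_r(A')\subset B_{r+s}(A)$ for all
$r\ge s$. Hence $H_A$ and $H_{A'}$ have the same leading term.
\end{proof}

\section{Application to horofunctions}\label{HoroSection}

For fixed $x$, the function $y\mapsto d(x,y)-\rho(y)$ is non-increasing in
the geodesic order. Its superlevel sets are therefore lower sets, and
Theorem \ref{poly} applies to them.

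\begin{proof}[Proof of Corollary \ref{horo}]
Let $A=\{o\}$. Since $G$ is infinite we have $k\ge1$. Put $P_0=\emptyset$.
As long as $e^{(k)}(P_{i-1})<e$, let $P_i$ be minimal among the lower sets
$P\supset P_{i-1}$ with $e^{(k)}(P)>e^{(k)}(P_{i-1})$. As $e^{(k)}$ takes
integer values, the process stops after $N\le e$ steps. Put
$$X_i=P_i\setminus P_{i-1},\qquad e_i=e^{(k)}(P_i)-e^{(k)}(P_{i-1}).$$
Then $e_1+\dots+e_N=e$. By Theorem \ref{poly},
$$h_{X_i}(r)=\frac{e_i\,r^{k-1}}{(k-1)!}+O(r^{k-2}),\qquad
\vol(S_r)=\frac{e\,r^{k-1}}{(k-1)!}+O(r^{k-2}),$$
which gives the first estimate.

For $x\in V$ define
$$\beta_i(x)=\min_{y\in X_i}\big(d(x,y)-\rho(y)\big).$$
The minimum exists, because it is taken over integers of modulus at most
$d(o,x)$. The lower set $L=\{y\in V:d(x,y)-\rho(y)>\beta_i(x)\}$ does not
contain $X_i$. So $P_{i-1}\cup(L\cap P_i)$ is a lower set which contains
$P_{i-1}$ and is properly contained in $P_i$. By the choice of $P_i$, it
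has the same value of $e^{(k)}$ as $P_{i-1}$. Hence
$h_{L\cap X_i}(r)=O(r^{k-2})$, which gives the second estimate.
\end{proof}

\section{Bone idle examples and open questions}\label{QSection}

We close with examples which show the scope and the limits of Theorem
\ref{main}. Bone idleness is checked by the following criterion.

\begin{rem}\label{height}
Suppose that $\kappa_0(x,y)\ge0$ and that some harmonic $1$-Lipschitz
function $f$ satisfies $f(y)-f(x)=1$. Then the edge $x\sim y$ is bone
idle. Indeed, $\kappa_p\ge0$ by concavity, and $\kappa_p\le(1-p)\kappa\le0$
by Lemma \ref{laplace}.
\end{rem}

The first example shows that our graphs need not be periodic.

\begin{example}
Take disjoint sets $W_i$, $i\in\mathbb{Z}$, of six vertices each, and join
$W_i$ to $W_{i+1}$ by an arbitrary $4$-regular bipartite graph. Let
$x\in W_i$ be adjacent to $y\in W_{i+1}$. The sets $N(x)\cap W_{i+1}$ and
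$N(y)\cap W_{i+2}$ span a bipartite graph on $4+4$ vertices with minimal
degree at least $2$, and this graph has a perfect matching. The same holds
for $N(x)\cap W_{i-1}$ and $N(y)\cap W_i$. Hence $\kappa_0(x,y)\ge0$. The
layer index is harmonic, so the graph is bone idle.

Vertices in $W_i$ and $W_j$ have distance $|i-j|$ whenever $|i-j|\ge2$. So
two vertices lie in the same layer exactly when they are equidistant from
all but finitely many vertices, and isomorphisms map layers to layers. For
each $i$ we may choose between the bipartite complement of a $12$-cycle and
that of three $4$-cycles. We obtain uncountably many non-isomorphic
$8$-regular bone idle graphs of girth $4$.
\end{example}

The second example shows that, up to a factor $\mathbb{Z}$, bipartite bone
idle graphs have as many large scale shapes as non-negatively curved
bipartite graphs.

\begin{example}
Let $H$ be a bipartite graph with $\kappa\ge0$, and let
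$\chi:V(H)\to\{0,1\}$ be a proper colouring. Let $G$ have the vertices
$(n,x)\in\mathbb{Z}\times V(H)$ with $n\equiv\chi(x)$ modulo $2$, and join
$(n,x)$ to $(n\pm1,y)$ whenever $x\sim y$. Combining the plan from Lemma
\ref{criteria}(i) with a shift in the first coordinate gives $\kappa_0\ge0$
on $G$. The first coordinate is harmonic, so $G$ is bipartite and bone
idle. Its metric is $\max\{|n-n'|,d(x,x')\}$, and hence $G$ is
quasi-isometric to $\mathbb{Z}\times H$.
\end{example}

The last example shows that Theorem \ref{main} can fail when bone idle
edges lie on triangles.

\begin{example}\label{triangles}
Let each layer $W_i$, $i\in\mathbb{Z}$, be either a single vertex (a
\emph{hub}) or two adjacent vertices (a \emph{rung}), with no two hubs in a
row. Join consecutive rungs by a perfect matching, and join each hub to all
vertices of the two neighbouring rungs.
\begin{center}
\begin{tikzpicture}[x=1cm,y=0.6cm]
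\foreach \i in {0,1,3,5,6,7}{
  \draw (\i,1)--(\i,-1);
  \fill (\i,1) circle (2pt);
  \fill (\i,-1) circle (2pt);
}
\draw (0,1)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(7,1);
\draw (0,-1)--(1,-1)--(2,0)--(3,-1)--(4,0)--(5,-1)--(7,-1);
\fill (2,0) circle (2pt);
\fill (4,0) circle (2pt);
\node at (4,0.6) {$x$};
\node at (5,1.55) {$y$};
\node at (5,-1.55) {$y'$};
\node at (6,1.55) {$z$};
\node at (-0.7,0) {$\cdots$};
\node at (7.7,0) {$\cdots$};
\end{tikzpicture}
\end{center}
For the edge inside a rung take $p=\frac14$. Half of the mass stays in
place and the rest moves by at most one step, so $\kappa>0$. For an edge
between two rungs, the two neighbourhoods are joined by a perfect matching,
so $\kappa_0\ge0$.

Finally let $x\in W_i$ be a hub, let $W_{i+1}=\{y,y'\}$, and let $z$ be the
neighbour of $y$ in $W_{i+2}$. We transport $\mu_x^0$ to $\mu_y^0$ as
follows. The mass at $y'$ stays, and the mass $\frac3{12}$ at $y$ goes to
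$z$. From $W_{i-1}$ we send $\frac4{12}$ to $x$, $\frac1{12}$ to $y'$ and
$\frac1{12}$ to $z$. The cost is $\frac{3+4+2+3}{12}=1$, so
$\kappa_0(x,y)\ge0$. The edges from $x$ to $W_{i-1}$ are treated in the
same way.

The layer index is harmonic, and so every edge is either positively curved
or bone idle. However, $S_r(W_0)=W_r\cup W_{-r}$, hubs have volume $4$ and
rungs have volume $6$. Use very long stretches of rungs and very long
stretches of alternating hubs and rungs in turn. Then $\vol(B_r(W_0))/r$
has lower limit $10$ and upper limit $12$.
\end{example}

\begin{rem}
The bound on the degrees is also needed. Take layers $W_i$, $i\ge0$, with
$|W_i|=2^i$, and join consecutive layers by complete bipartite graphs. For
$x\in W_i$ with $i\ge1$, the measure $\mu_x^0$ gives mass $\frac15$ to
$W_{i-1}$ and $\frac45$ to $W_{i+1}$. So all but two edges have
non-negative sectional curvature, while the growth is exponential.
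\end{rem}

The graphs in Example \ref{triangles} still grow linearly up to constants.
This leaves open whether every graph of bounded degree with $\kappa\ge0$
satisfies $c\,r^k\le\vol(B_r(o))\le C\,r^k$ for all $r\ge1$, with an
integer $k$ and constants $c,C>0$.

For the graphs in Corollary \ref{classes}, one may ask whether these
constants can be chosen independently of the centre $o$. Theorem
\ref{krull} and Corollary \ref{horo} also suggest a more geometric
question: is every such graph quasi-isometric to the Euclidean cone over a
finite simplicial complex of dimension $k-1$? A positive answer would
describe the triangle-free bone idle graphs of bounded degree up to
quasi-isometry.

\end{document}
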